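\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\rm up}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Sparse Domination of Sums of Composition Operators]{Sharp sparse domination of sums of weighted composition operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sparse domination estimate for an arbitrary sum $T$ of $n$ weighted composition operators on the weighted Bergman spaces of the upper half-plane. The summands need not be bounded. For all $0<p,q<\infty$, we characterize the boundedness and compactness of $T:A^p_\alpha\to L^q(\mu)$ by testing on kernel functions, and we find the optimal power of $n$ in both the upper and the lower norm estimate. We also determine the exact range of the sparse characterization of Hu, Li, Shi and Wick, prove a dimension-free estimate with matrix weights, and treat the unit ball.
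\end{abstract}

\maketitle

\section{Introduction}

Write $\R^2_+$ for the upper half-plane, $y_a=\im a$, and $dA_\alpha(z)=y_z^\alpha\,dA(z)$, where $\alpha>-1$ and $dA$ is area measure. For $0<p<\infty$, the \emph{weighted Bergman space} $A^p_\alpha$ consists of the holomorphic functions on $\R^2_+$ with
$$
\|f\|_{p,\alpha}:=\Big(\int_{\R^2_+}|f|^p\,dA_\alpha\Big)^{1/p}<\infty .
$$
Let $(X,\mu)$ be a $\sigma$-finite measure space. Measurable maps $u:X\to\C$ and $\varphi:X\to\R^2_+$ define the \emph{weighted composition operator} $W_{u,\varphi}f=u\cdot f\circ\varphi$. We study the sums
\begin{equation}\label{T}
T=W_{u_1,\varphi_1}+\dots+W_{u_n,\varphi_n}:A^p_\alpha\to L^q(\mu),
\end{equation}
and abbreviate the quasi-norm of $L^q(\mu)$ to $\|\cdot\|_q$. Operators into $A^q_\alpha$ correspond to $\mu=A_\alpha$ and holomorphic symbols.

Sparse domination, which goes back to Lerner \cite{Le}, entered the theory of Bergman spaces through estimates for the Bergman projection \cite{APR,RTW}. Hu, Li, Shi and Wick \cite{HLSW} applied it to a single operator $W_{u,\varphi}:A^p_\alpha\to A^q_\alpha$. Their main result says that boundedness is equivalent to the domination of $\|W_{u,\varphi}f\|^q_{q,\alpha}$ by
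\begin{equation}\label{oldform}
\sum_{I}A_\alpha(Q_I)^{q/p}\,\langle|f|^N\rangle_{Q_I}\langle|f|^{q-N}\rangle_{Q_I},
\end{equation}
a sum over dyadic Carleson boxes. It is stated for $p=q\ge1$ with integers $1\le N\le q$, and for $1\le p<q<2p$ when there is an integer $N\in(q-p,p)$. Hu and Huo \cite{HH} carried the method to strictly pseudoconvex domains. Keshavarzi \cite{Ke} reached all $0<p\le q<\infty$, and doubling weights, by averaging over Bergman balls instead of boxes.

These papers rest on the pull-back measure of $W_{u,\varphi}$. That measure does not see cancellation, and a sum of unbounded operators may well be compact. Differences of two weighted composition operators were characterized by Choe, Choi, Koo and Yang \cite{CCKY1,CCKY2}; see \cite{HLS} for the ball and \cite{DL} for two terms with derivatives. For general $n$, Choe, Koo and Wang \cite{CKW} characterized compactness on the Bergman spaces of the disk when the $u_l$ are constants and the $\varphi_l$ are holomorphic; see also \cite{GW,LWZ}. Finite sums on the Fock space are studied in \cite{LLYZ}. We know of no characterization on Bergman spaces for $n\ge3$ and general $u_l$, and of no result on the dependence on $n$.

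The aim of this paper is to settle both questions. Put $d\lambda=y^{-2}dA$, $\frac1r=\big(\frac1q-\frac1p\big)_+$, and
\begin{equation}\label{g}
f_{a,s}(z):=y_a^{s-\frac{\alpha+2}{p}}\Big(\frac{2i}{z-\bar a}\Big)^s,\qquad g_s(a):=\|Tf_{a,s}\|_q .
\end{equation}
Our results are as follows.

\begin{enumerate}
\item[$(a)$] For all $0<p,q<\infty$ and $s>\frac{\alpha+2}p+\frac1r$,
$$
n^{-\left(\frac1q-\frac1{\min(p,2)}\right)_+}\|g_s\|_{L^r(\lambda)}\lesssim\|T\|\lesssim n^{\left(1-\frac1{\min(p,q)}\right)_+}\|g_s\|_{L^r(\lambda)},
$$
and both powers of $n$ are optimal (Theorem \ref{main} and Proposition \ref{sharp}). For example, on $A^2_\alpha$ the reproducing kernel thesis holds with a constant of exact order $\sqrt n$. Compactness is characterized in Theorem \ref{compact}.

\smallskip

\item[$(b)$] Every $T$ is dominated by a positive sparse form, and this form is bounded on $A^p_\alpha$ exactly when $T$ is (Theorem \ref{sparse}). For $p\le q$, the form \eqref{oldform} characterizes boundedness, for every $n$, precisely in the range $q<2p$, $0<N<q$, with $N$ real (Corollary \ref{range}).

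\smallskip

\item[$(c)$] For $1\le p\le q$, the estimate in $(a)$ holds with matrix B\'ekoll\'e--Bonami weights, and the constant does not depend on the size of the matrices (Theorem \ref{matrix}). This addresses problem $(c)$ in \cite[Section 6]{HLSW}.
\end{enumerate}

The main point is Lemma \ref{key}: a combination of $n$ point evaluations is controlled by $O(n)$ Whitney boxes, however its terms cancel. The proof uses that the associated Hankel form has rank at most $n$. It is inspired by the Schatten class estimates of Peller and Rochberg \cite{Pe,Ro}, and the lemma is a weighted relative of the Bernstein-type inequalities for rational functions of Peller and Pekarskii \cite{Pe,Pek}. The use of Khinchin's inequality for $q<p$ is due to Luecking \cite{Lu}. Set-valued majorants are suggested by convex body domination \cite{NPTV}.

Section 2 collects kernel estimates, and Section 3 proves $(a)$. Section 4 proves $(b)$ and $(c)$. Section 5 deals with the unit ball and gives an application to $H^2$, and Section 6 contains some remarks.

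We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Unless we say otherwise, $C$ depends only on the exponents in play, and not on $n$, $\mu$ or the symbols. Numbered references to \cite{HLSW} are to its arXiv version of October 2019.

\section{Preliminary}

Our notation is chosen so that Section 3 will also apply to the ball. Let $\Omega=\R^2_+$, $d=1$, $o=i$, $\beta=\alpha+d+1$, and
$$
\rho(z,a)=\frac{z-\bar a}{2i},\qquad \rho(a)=\rho(a,a),\qquad \kappa_a(z)=\frac{\rho(a)}{\rho(z,a)} .
$$
Then $dA_\alpha=\rho^\beta d\lambda$ and $f_{a,s}=\rho(a)^{-\beta/p}\kappa_a^s$. For real $A,B$ put
$$
w_{A,B}(a,b):=|\kappa_a(b)|^A|\kappa_b(a)|^B=\frac{\rho(a)^A\rho(b)^B}{|\rho(a,b)|^{A+B}} .
$$
The indices add under multiplication. Moreover $w_{A,B}(b,a)=w_{B,A}(a,b)$, $w_{A,B}(a,a)=1$ and $\rho(a)/\rho(b)=w_{1,-1}(a,b)$.

For an interval $I$, let $Q_I=I\times(0,|I|)$ and $Q_I^{\up}=I\times[|I|/2,|I|)$. Fix dyadic grids $\calD^1,\calD^2,\calD^3$ such that every interval lies in a member of one of them of comparable length \cite[Lemma 2.6]{HLSW}. The symbol $\sum_I$ means $\sum_{k=1}^3\sum_{I\in\calD^k}$. Distances refer to the Bergman metric. We use five standard facts; see \cite[Chapters 1 and 2]{Zhu} for the disk and the ball.

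\smallskip
\noindent\textbf{(F1)} We have ${\rm Re}\,\rho(z,a)>0$, $\overline{\rho(z,a)}=\rho(a,z)$, $|\kappa_a|\le2$ and $|\rho(a,c)|\le2|\rho(a,b)|+2|\rho(b,c)|$. Hence $\rho(b)|\rho(a,c)|\le8|\rho(a,b)\rho(b,c)|$, which gives
\begin{equation}\label{mult}
w_{A,B}(a,b)\,w_{A,B}(b,c)\lesssim w_{A,B}(a,c)\qquad\text{if }A+B\ge0 .
\end{equation}
If $A,B>0$, then $w_{A,B}(a,b)\to0$ uniformly as the distance from $a$ to $b$ tends to $\infty$.

\smallskip
\noindent\textbf{(F2)} (Forelli--Rudin) If $A>d$ and $B>0$, then $\int_\Omega w_{A,B}(a,b)\,d\lambda(a)\lesssim1$.

\smallskip
\noindent\textbf{(F3)} There is a partition $\{R_j\}$ of $\Omega$ into sets of bounded diameter with $\lambda(R_j)\simeq1$, whose $1$-neighborhoods $R_j^*$ have bounded overlap. We take the boxes $Q_I^{\up}$, $I\in\calD^1$. For $a,a'\in R_j^*$ we have $\rho(a)\simeq\rho(a')$ and $|\rho(a,z)|\simeq|\rho(a',z)|$, uniformly in $z$. Thus (F2) also holds for sums over points $a_j\in R_j^*$.

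\smallskip
\noindent\textbf{(F4)} For $s>0$ and integers $m\ge0$ there are differential operators $D_{s,m}$ with $D_{s,m}\rho(\cdot,a)^{-s}=\rho(\cdot,a)^{-s-m}$. Here they are constant multiples of $\partial^m$. By Cauchy's estimates and subharmonicity, for holomorphic $h$ and $t>0$,
\begin{equation}\label{mean}
\sup_{R_j}|\rho^mD_{s,m}h|^t\lesssim\int_{R_j^*}|h|^t\,d\lambda .
\end{equation}
By Leibniz's rule, for $\sigma>0$,
\begin{equation}\label{leibniz}
\rho(b)^m|D_{s,m}(\kappa_a^\sigma\kappa_c^\sigma)(b)|\lesssim|\kappa_a(b)\kappa_c(b)|^\sigma\big(|\kappa_b(a)|^m+|\kappa_b(c)|^m\big).
\end{equation}

\noindent\textbf{(F5)} If $s>d$, $h$ is holomorphic and $\int|h(b)||\kappa_b(o)|^sd\lambda(b)<\infty$, then
$$
h=c_s\int_\Omega h(b)\,\kappa_b^s\,d\lambda(b).
$$
This is \cite[Theorem 2.2]{Zhu}, applied to $h\rho(\cdot,o)^s$ through the Cayley transform.

\begin{lem}\label{calderon}
Let $s>d$, $m\ge1$, $\sigma>0$ and $h=\kappa_a^\sigma\kappa_c^\sigma$. Then
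$$
h=c_{s+m}\int_\Omega\rho(b)^mD_{s,m}h(b)\,\kappa_b^s\,d\lambda(b).
$$
\end{lem}

\begin{proof}
By \eqref{leibniz}, for $z$ in a compact set the integrand is at most a multiple of $w_{s+m,2\sigma}(b,o)$, which is integrable. So the right side is a holomorphic function $G$. By (F4) and (F5), $D_{s,m}G=D_{s,m}h$. Thus $G-h$ is a polynomial. Both $h(iy)$ and, by dominated convergence, $G(iy)$ tend to $0$ as $y\to\infty$. Hence $G=h$.
\end{proof}

\begin{defn}
Let $\tau\ge\eps>0$ and write $w=w_{\tau,-\eps}$. A family of nonempty bounded balanced sets $F(a)\subset\C^L$, $a\in\Omega$, is \emph{$(\tau,\eps)$-regular} with constant $K$ if
$$
w(a,b)F(a)\subset KF(b),\qquad a,b\in\Omega .
$$
We identify a positive function $F$ with the family of closed disks of radius $F(a)$. For holomorphic $f:\Omega\to\C^L$ we put
$$
f^*(b):=\sup_{a\in\Omega}w(a,b)|f(a)| .
$$
\end{defn}

Only Theorem \ref{matrix} needs $L>1$. By \eqref{mult}, $f^*$ is finite everywhere as soon as it is finite at one point.

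\begin{lem}\label{major}
Suppose that
\begin{equation}\label{param}
0<\eps p<\alpha+1,\qquad\tau p>\beta .
\end{equation}
Then $\int w(a,b)^pdA_\alpha(b)\lesssim\rho(a)^\beta$, and $\|f^*\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}$ for $f\in A^p_\alpha$. Moreover, if $s>\tau+d$ and $b_j\in R_j^*$, then for finite sums
\begin{equation}\label{synth}
\Big\|\sum_jc_j\kappa_{b_j}^s\Big\|_{p,\alpha}^p\lesssim\sum_j|c_j|^p\rho(b_j)^\beta .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from (F2), since $w(a,b)^p\rho(b)^\beta=\rho(a)^\beta w_{\tau p-\beta,\beta-\eps p}(a,b)$. By \eqref{mean}, $f^*(b)^p\lesssim\int w(a,b)^p|f(a)|^pd\lambda(a)$, and integration gives the second. Finally $|\kappa_b(z)|^s=w(b,z)w_{s-\tau,\eps}(b,z)$. So by (F2) the sum in \eqref{synth} is at most a multiple of $\sup_j|c_j|w(b_j,z)\le(\sum_j|c_j|^pw(b_j,z)^p)^{1/p}$, and the first bound applies.
\end{proof}

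For $\gamma>0$ let $\langle h\rangle_{E,\gamma}=(A_\alpha(E)^{-1}\int_E|h|^\gamma dA_\alpha)^{1/\gamma}$, and $\langle h\rangle_E=\langle h\rangle_{E,1}$. In each grid the sets $Q_I^{\up}$ are disjoint, and $A_\alpha(Q_I^{\up})\simeq A_\alpha(Q_I)\simeq|I|^\beta$. The dyadic maximal theorem on $L^{p/\gamma}(A_\alpha)$ therefore gives
\begin{equation}\label{maximal}
\sum_IA_\alpha(Q_I)\langle f\rangle_{Q_I,\gamma}^p\lesssim\|f\|_{p,\alpha}^p,\qquad0<\gamma<p .
\end{equation}

\section{Carleson embedding for finite sums}

A functional on $\C^L$-valued holomorphic functions has \emph{length at most $n$} if
$$
\ell(f)=\sum_{l=1}^n\eta_l(f(z_l)),
$$
with $z_l\in\Omega$ and linear forms $\eta_l$ on $\C^L$. The basic example is $f\mapsto Tf(x)$. For $\xi\in\C^L$, apply \eqref{mean} to the holomorphic function $b\mapsto\overline{\ell(\rho(\cdot,b)^{-s}\xi)}$. This gives
\begin{equation}\label{meanl}
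\sup_{b\in R_j}|\ell(\kappa_b^{s+m}\xi)|^t\lesssim\int_{R_j^*}|\ell(\kappa_b^s\xi)|^t\,d\lambda(b)\qquad(s,t>0,\ m=0,1,\dots).
\end{equation}
In particular,
\begin{equation}\label{meang}
\sup_{R_j}g_s^q\lesssim\int_{R_j^*}g_s^q\,d\lambda .
\end{equation}

\begin{lem}\label{key}
Let $t>0$ and $s>2\tau+4d/\min(1,t)$. Let $\ell$ have length at most $n$, let $F$ be $(\tau,\eps)$-regular with constant $K$, and put
$$
\Gamma_j:=\sup\{|\ell(\kappa_a^s\xi)|:a\in R_j,\ \xi\in F(a)\} .
$$
Then there is a set $\calS$ of at most $Cn$ indices such that
$$
\sum_j\Gamma_j^t\le C\sum_{j\in\calS}\Gamma_j^t .
$$
The constant $C$ depends only on $\tau,\eps,s,t,d$ and $K$.
\end{lem}

\begin{proof}
Choose $a_j\in R_j$ and $\xi_j\in F(a_j)$ with $|\ell(\kappa_{a_j}^s\xi_j)|\ge\Gamma_j/2$. Since $F(a)\subset Kw(a,o)^{-1}F(o)$, we have $\Gamma_j\le C_{\ell,F}\,w_{s-\tau,\eps}(a_j,o)$. So $\sum\Gamma_j^t<\infty$ whenever $(s-\tau)t>d$. We may assume that some $\Gamma_j$ is nonzero.

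\smallskip
\emph{Step 1: $t=1$.} In this step we only need $s>2\tau+2d$. Take a finite set $J$ with $\sum_{j\in J}\Gamma_j\ge\frac12\sum_j\Gamma_j$, and form the matrix
$$
H_{jk}:=\Big(\frac{\rho(a_k)}{\rho(a_j)}\Big)^{\eps/2}\ell\big(\kappa_{a_j}^{s/2}\kappa_{a_k}^{s/2}\xi_k\big),\qquad j,k\in J .
$$
Each term of $\ell$ contributes a matrix of rank at most one, so $H$ has rank at most $n$. By the singular value decomposition, the trace norm of $H$ equals $\sum U_{jk}H_{jk}$ for a partial isometry $U$ of rank at most $n$. The trace norm dominates $\sum|H_{jj}|$. Thus
\begin{equation}\label{trace}
\sum_j\Gamma_j\le4\sum_{j,k\in J}|U_{jk}||H_{jk}|,\qquad|U_{jk}|\le1,\qquad\sum_{j,k\in J}|U_{jk}|^2\le n .
\end{equation}

To estimate $H_{jk}$, expand $\kappa_{a_j}^{s/2}\kappa_{a_k}^{s/2}$ by Lemma \ref{calderon} with $m=d$, and use \eqref{leibniz}. For $b\in R_\nu$, regularity gives
$$
|\ell(\kappa_b^s\xi_k)|\le K\,w_{-\tau,\eps}(a_k,b)\,\Gamma_\nu ,
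$$
while $(\rho(a_k)/\rho(a_j))^{\eps/2}=w_{-\eps/2,\eps/2}(a_j,b)\,w_{\eps/2,-\eps/2}(a_k,b)$. Hence the integrand on $R_\nu$ is at most a multiple of
$$
w_{\frac s2-\frac\eps2,\frac\eps2}(a_j,b)\;w_{\frac s2-\tau+\frac\eps2,\frac\eps2}(a_k,b)\,\big(|\kappa_b(a_j)|^d+|\kappa_b(a_k)|^d\big)\,\Gamma_\nu .
$$
Put $\psi_{j\nu}=w_{\frac s2-\tau,\frac\eps2}(a_j,a_\nu)$ and $\phi_{j\nu}=w_{\frac s2-\tau,\frac\eps2+d}(a_j,a_\nu)$. Since $|\kappa_a|\le2$, we obtain
\begin{equation}\label{entries}
|H_{jk}|\lesssim\sum_\nu(\phi_{j\nu}\psi_{k\nu}+\psi_{j\nu}\phi_{k\nu})\,\Gamma_\nu .
\end{equation}
By (F2),
\begin{equation}\label{schur}
\sum_j\phi_{j\nu}\lesssim\sum_j\psi_{j\nu}\lesssim1,\qquad\sum_\nu\phi_{j\nu}\lesssim1 .
\end{equation}

Let $\theta_\nu=\sum_{j,k\in J}(|U_{jk}|+|U_{kj}|)\phi_{j\nu}\psi_{k\nu}$. By \eqref{trace} and \eqref{entries},
$$
\sum_\nu\Gamma_\nu\le C_1\sum_\nu\theta_\nu\Gamma_\nu .
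$$
By \eqref{schur} we have $\theta_\nu\lesssim1$, and by the Cauchy--Schwarz inequality
$$
\sum_\nu\theta_\nu^2\lesssim\sum_{j,k\in J}(|U_{jk}|^2+|U_{kj}|^2)\sum_\nu\phi_{j\nu}\psi_{k\nu}\lesssim n .
$$
So $\calS=\{\nu:\theta_\nu>1/(2C_1)\}$ has $O(n)$ elements. The indices outside $\calS$ contribute at most $\frac12\sum\Gamma_\nu$ to $C_1\sum\theta_\nu\Gamma_\nu$. This finite quantity can be absorbed, which proves the case $t=1$.

\smallskip
\emph{Step 2: $t>1$.} Step 1 remains true if $\calS$ indexes the $n_1$ largest $\Gamma_j$, for some integer $n_1\simeq n$. Let $M$ be their mean. All other $\Gamma_j$ are at most $M$, so
$$
\sum_{j\notin\calS}\Gamma_j^t\le M^{t-1}\sum_j\Gamma_j\lesssim n_1M^t\le\sum_{j\in\calS}\Gamma_j^t .
$$

\emph{Step 3: $t<1$.} Put $G(b)=\sup_j\Gamma_j\,w_{\eps,2d/t}(a_j,b)$ and $G_j=G(a_j)$. Then $0<G<\infty$, $\Gamma_j\le G_j$, and $\sum G_j^t\lesssim\sum\Gamma_j^t$ by (F2). By \eqref{mult},
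$$
G(a)\gtrsim G(b)\,w_{2d/t,\eps}(a,b).
$$
It follows that the family $G^{t-1}F$ is $(\tau',\eps t)$-regular, with $\tau'=\tau+2d(1-t)/t$. Its numbers $\Gamma_j'$ are comparable to $\Gamma_jG_j^{t-1}$. Since $s>2\tau'+2d$, Step 1 gives a set $\calS$ of size $O(n)$ with
$$
\sum_j\Gamma_jG_j^{t-1}\lesssim\sum_{j\in\calS}\Gamma_jG_j^{t-1}\le\sum_{j\in\calS}\Gamma_j^t .
$$
Finally, H\"older's inequality gives $\sum\Gamma_j^t\le(\sum\Gamma_jG_j^{t-1})^t(\sum G_j^t)^{1-t}$. Therefore $\sum\Gamma_j^t\lesssim\sum\Gamma_jG_j^{t-1}$, and the proof is complete.
\end{proof}

\begin{prop}\label{pointwise}
Let $s,t>0$ and $\tau\ge\eps>0$. If $\ell$ has length at most $n$ and $f:\Omega\to\C^L$ is holomorphic with $f^*<\infty$, then
$$
|\ell(f)|^t\lesssim n^{(t-1)_+}\int_\Omega\sup_{a\in\Omega}\big(w(a,b)\,|\ell(\kappa_b^sf(a))|\big)^t\,d\lambda(b),
$$
with a constant independent of $L$. In particular, for scalar $f$ and $x\in X$,
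\begin{equation}\label{pw}
|Tf(x)|^t\lesssim n^{(t-1)_+}\int_\Omega f^*(b)^t\,|T\kappa_b^s(x)|^t\,d\lambda(b).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mult}, the sets $F(b)=\{\zeta\,w(a,b)f(a):a\in\Omega,\ |\zeta|\le1\}$ form a regular family, and $f(b)\in F(b)$. Choose an integer $m$ with $s+m>2\tau+4d$, and define $\Gamma_j$ using the exponent $s+m$. Since $|f(b)|\le f^*(o)w_{-\tau,\eps}(b,o)$, we may apply (F5). Lemma \ref{key}, with exponent $1$, then gives
$$
|\ell(f)|\lesssim\int_\Omega|\ell(\kappa_b^{s+m}f(b))|\,d\lambda(b)\lesssim\sum_j\Gamma_j\lesssim\sum_{j\in\calS}\Gamma_j\lesssim n^{(1-\frac1t)_+}\Big(\sum_j\Gamma_j^t\Big)^{1/t}.
$$
Now estimate each $\Gamma_j^t$ by \eqref{meanl} and sum.
\end{proof}

We come to the main theorem. Recall that $\frac1r=(\frac1q-\frac1p)_+$, so that $\|g_s\|_{L^r(\lambda)}=\sup g_s$ when $p\le q$.

\begin{thm}\label{main}
Let $0<p,q<\infty$, $\alpha>-1$ and $s>\frac\beta p+\frac dr$. Then every operator \eqref{T} satisfies
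\begin{equation}\label{maineq}
C^{-1}n^{-\left(\frac1q-\frac1{\min(p,2)}\right)_+}\|g_s\|_{L^r(\lambda)}\le\|T\|\le Cn^{\left(1-\frac1{\min(p,q)}\right)_+}\|g_s\|_{L^r(\lambda)},
\end{equation}
where $C=C(p,q,\alpha,s,d)$. In particular, $T$ is bounded if and only if $g_s\in L^r(\lambda)$.
\end{thm}

\begin{proof}
Fix $\tau,\eps$ as in \eqref{param}.

\smallskip
\emph{Upper bound.} Let $t=\min(p,q)$, so that $\frac1t=\frac1p+\frac1r$. By \eqref{pw} and Minkowski's inequality in $L^{q/t}(\mu)$,
\begin{equation}\label{mink}
\|Tf\|_q^t\lesssim n^{(t-1)_+}\int_\Omega\big(f^*\rho^{\beta/p}\big)^t\,g_s^t\,d\lambda .
\end{equation}
By H\"older's inequality and Lemma \ref{major}, the integral is at most a multiple of $\|f\|_{p,\alpha}^t\|g_s\|_{L^r(\lambda)}^t$.

\smallskip
\emph{Lower bound for $p\le q$.} It suffices to note that $\|f_{a,s}\|_{p,\alpha}\lesssim1$, by (F2).

\smallskip
\emph{Lower bound for $q<p$ and large $s$.} Assume that $s>2\tau+4d/\min(1,q)$ and $\|T\|<\infty$. Fix points $a_j\in R_j$ and a nonzero finitely supported sequence $c_j\ge0$. The function
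$$
F(b)=\sup_jc_j\rho(a_j)^{-\beta/p}w(a_j,b)
$$
is regular by \eqref{mult}, and $\|F\|_{p,\alpha}\lesssim\|c\|_{\ell^p}$ by Lemma \ref{major}. For $x\in X$, apply Lemma \ref{key} with $t=q$ to $F$ and the functional $f\mapsto Tf(x)$. We get numbers $\Gamma_j(x)$ and a set $\calS(x)$ of size at most $n_1$, where the integer $n_1\simeq n$ does not depend on $x$.

Let $\delta=1$ if $p\ge2$, and $\delta=1/n_1$ if $p<2$. Take independent random variables: signs $\sigma_j$, selectors $\delta_j\in\{0,1\}$ with mean $\delta$, and points $b_j$ distributed on $R_j^*$ according to normalized $\lambda$. By \eqref{synth}, every finite sum $f=\sum\sigma_j\delta_jF(b_j)\kappa_{b_j}^s$ satisfies $\E\|f\|_{p,\alpha}^p\lesssim\delta\|c\|_{\ell^p}^p$. Put $Y_j(x)=F(b_j)|T\kappa_{b_j}^s(x)|$. The inequalities of Khinchin and Jensen, followed by monotone convergence, give
\begin{equation}\label{khin}
\int_X\Phi\,d\mu\lesssim\delta^{q/p}\|T\|^q\|c\|_{\ell^p}^q,\qquad\Phi(x):=\E\Big(\sum_j\delta_jY_j(x)^2\Big)^{q/2}.
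\end{equation}

We bound $\Phi(x)$ from below. If $p\ge2$, H\"older's inequality on $\calS(x)$ gives
$$
\Phi(x)\ge n_1^{-(1-q/2)_+}\sum_{j\in\calS(x)}\E Y_j(x)^q .
$$
If $p<2$, we keep only the disjoint events on which exactly one index of $\calS(x)$ is selected. This gives
$$
\Phi(x)\ge\delta(1-\delta)^{n_1-1}\sum_{j\in\calS(x)}\E Y_j(x)^q\ge\frac\delta e\sum_{j\in\calS(x)}\E Y_j(x)^q .
$$
By \eqref{meanl} and Lemma \ref{key},
$$
\sum_{j\in\calS(x)}\E Y_j(x)^q\gtrsim\sum_{j\in\calS(x)}\Gamma_j(x)^q\gtrsim\sum_j\Gamma_j(x)^q\gtrsim\sum_jc_j^q\int_{R_j}|Tf_{a,s}(x)|^q\,d\lambda(a).
$$
Inserting these estimates in \eqref{khin}, we find in both cases that
$$
\sum_jc_j^q\int_{R_j}g_s^q\,d\lambda\lesssim n^{\left(1-\frac q{\min(p,2)}\right)_+}\|T\|^q\|c\|_{\ell^p}^q .
$$
The exponents $p/q$ and $r/q$ are conjugate. So duality and \eqref{meang} yield the lower bound.

\smallskip
\emph{Lower bound for $q<p$ and all $s>\frac\beta p+\frac dr$.} Let $s'$ be large as above, put $t=\min(1,q)$, and take an integer $m>d/t$. Lemma \ref{calderon} and \eqref{leibniz} give
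$$
|T\kappa_a^s(x)|\lesssim\sum_jw_{s,m}(a,a_j)\sup_{b\in R_j}|T\kappa_b^{s'}(x)| .
$$
Raise this to the power $t\le1$, and apply \eqref{meanl} and Minkowski's inequality. The result is
$$
g_s(a)^t\lesssim\int_\Omega w_{A,B}(a,b)\,g_{s'}(b)^t\,d\lambda(b),\qquad A=(s-\tfrac\beta p)t,\quad B=(m+\tfrac\beta p)t .
$$
Let $P=r/t>1$. Then $A>d/P$ and $B>d$. Choose $A_1\in(d/P,A)$ and write $w_{A,B}=w_{A-A_1,d}\,w_{A_1,B-d}$. By (F2), the $P'$-th power of the first factor has bounded integral in $b$, and the $P$-th power of the second has bounded integral in $a$. H\"older's inequality now gives $\|g_s\|_{L^r(\lambda)}\lesssim\|g_{s'}\|_{L^r(\lambda)}$.
\end{proof}

The condition on $s$ is the natural one. For $p\le q$ it says that $f_{a,s}\in A^p_\alpha$. For $q<p$ it is needed already when $T$ is a single point evaluation.

\begin{prop}\label{sharp}
Neither power of $n$ in \eqref{maineq} can be improved, for any $p$ and $q$, even if $\mu=A_\alpha$ and all symbols are holomorphic.
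\end{prop}

\begin{proof}
There is nothing to prove when a power is zero. Fix $n$, and take points $z_1,\dots,z_n$ whose mutual distances are very large in terms of $n$. Put $e_l(f)=\rho(z_l)^{\beta/p}f(z_l)$ and
$$
\chi_l(a)=|e_l(f_{a,s})|=w_{s-\beta/p,\beta/p}(a,z_l).
$$
By \eqref{mean}, $\sum|e_l(f)|^p\lesssim\|f\|_{p,\alpha}^p$. By (F2), $\|\chi_l\|_{L^r(\lambda)}\lesssim1$. Splitting off a small power of $w_{1,1}$ shows that the norm of $\chi_l$ outside a large ball about $z_l$ is uniformly small. We may take these balls disjoint, and so $\|\sum\chi_l\|_{L^r(\lambda)}\lesssim n^{1/r}$.

First let $Tf=u\sum_le_l(f)$, where $u\in A^q_\alpha$ has norm one. This is of the form \eqref{T} with $\varphi_l\equiv z_l$, and $\|g_s\|_{L^r(\lambda)}\lesssim n^{1/r}$. For a fixed large $S$, the function $f=\sum_lf_{z_l,S}$ has $\|f\|_{p,\alpha}\lesssim n^{1/p}$ by \eqref{synth}, and $|e_l(f)-1|\le\frac12$ by (F1). Hence
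$$
\|T\|\gtrsim n^{1-\frac1p}\gtrsim n^{1-\frac1{\min(p,q)}}\|g_s\|_{L^r(\lambda)} .
$$

Next let $q<\min(p,2)$. Take $2^n$ unit vectors $h_\sigma\in A^q_\alpha$, $\sigma\in\{\pm1\}^n$, which are multiples of $\kappa_z^S$ for distant points $z$. As above, they are concentrated on disjoint balls, so $\|\sum c_\sigma h_\sigma\|_{q,\alpha}^q\simeq\sum|c_\sigma|^q$. By Khinchin's inequality, the functions $v_l=2^{-n/q}\sum_\sigma\sigma_lh_\sigma$ satisfy $\|\sum c_lv_l\|_{q,\alpha}\simeq\|c\|_{\ell^2}$. For $Tf=\sum_le_l(f)v_l$ we get $\|T\|\lesssim n^{(\frac12-\frac1p)_+}$. Also $g_s\gtrsim\chi_l\gtrsim1$ on the unit ball about each $z_l$. Hence
$$
\|g_s\|_{L^r(\lambda)}\gtrsim n^{\frac1q-\frac1p}\gtrsim n^{\frac1q-\frac1{\min(p,2)}}\|T\| .\qedhere
$$
\end{proof}

\begin{thm}\label{compact}
In the setting of Theorem \ref{main}, suppose that $T$ is bounded. If $q<p$, then $T$ is compact. If $p\le q$, then $T$ is compact if and only if $g_s(a)\to0$ as $a$ leaves every compact subset of $\Omega$.
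\end{thm}

\begin{proof}
Suppose that $q<p$, or that $g_s\to0$. In both cases $\|g_s\|_{L^r(\Omega\setminus E,\lambda)}$ is small for large compact sets $E$. By Montel's theorem and Fatou's lemma, it suffices to show that $\|Tf_k\|_q\to0$ when $\|f_k\|_{p,\alpha}\le1$ and $f_k\to0$ locally uniformly. In \eqref{mink}, the integral over $\Omega\setminus E$ is small uniformly in $k$. Since $|f_k|\lesssim\rho^{-\beta/p}$, we have
$$
w(a,b)|f_k(a)|\lesssim\rho(b)^{-\beta/p}\,w_{\tau-\beta/p,\,\beta/p-\eps}(a,b).
$$
For $b\in E$ this is small when $a$ is far from $E$. So $f_k^*\to0$ uniformly on $E$, and the integral over $E$ tends to $0$.

Conversely, let $T$ be compact. As $a$ leaves every compact set, the bounded family $f_{a,s}$ tends to $0$ pointwise, and hence so does $Tf_{a,s}$. Thus $0$ is its only possible limit point in $L^q(\mu)$, and $g_s(a)\to0$.
\end{proof}

\section{Sparse Domination of Sums of Weighted Composition Operators}

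\subsection{Boundedness}
Fix $0<\gamma<p$, $0<\eps<(\alpha+1)/p$ and $s>\frac\beta p+\frac1r$. In place of the pull-back measure of a box we use
$$
\m(I):=\int_{Q_I}\Big(\frac{|I|}{y_b}\Big)^{\eps q}\|T\kappa_b^s\|_q^q\,d\lambda(b),
$$
and we define the sparse form
$$
\Lambda_T(f):=\sum_I\m(I)\,\langle f\rangle_{Q_I,\gamma}^q .
$$

\begin{thm}\label{sparse}
Let $0<p,q<\infty$. For every operator \eqref{T} and every $f\in A^p_\alpha$,
\begin{equation}\label{sp}
\|Tf\|_q^q\lesssim n^{(q-1)_+}\Lambda_T(f),\qquad\Lambda_T(f)\lesssim\|g_s\|_{L^r(\lambda)}^q\|f\|_{p,\alpha}^q .
\end{equation}
Hence $T$ is bounded if and only if $\Lambda_T(f)\lesssim\|f\|^q_{p,\alpha}$, with a constant depending on $T$.
\end{thm}

\begin{proof}
Take $\tau=\beta/\gamma$, so that \eqref{param} holds, and put
$$
\calA f(b)^q:=\sum_{I:\,b\in Q_I}\Big(\frac{|I|}{y_b}\Big)^{\eps q}\langle f\rangle_{Q_I,\gamma}^q .
$$
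Then $\Lambda_T(f)=\int(\calA f\cdot\rho^{\beta/p})^qg_s^q\,d\lambda$. Let $\Delta_a$ be the Euclidean disk with center $a$ and radius $y_a/2$. Given $a$ and $b$, there is a dyadic $I$ with $\Delta_a\cup\{b\}\subset Q_I$ and $|I|\simeq|\rho(a,b)|$. By subharmonicity, $|f(a)|\lesssim(|I|/y_a)^{\tau}\langle f\rangle_{Q_I,\gamma}$, and so
$$
w(a,b)|f(a)|\lesssim(|I|/y_b)^\eps\langle f\rangle_{Q_I,\gamma} .
$$
Thus $f^*\lesssim\calA f$. Integrating \eqref{pw} with $t=q$ proves the first estimate.

If $p\le q$, then $\vartheta:=(\beta/p-\eps)q>1$, and
\begin{equation}\label{mI}
\frac{\m(I)}{A_\alpha(Q_I)^{q/p}}\simeq\int_{Q_I}\Big(\frac{y_b}{|I|}\Big)^{\vartheta}g_s(b)^q\,d\lambda(b)\lesssim\sup g_s^q .
\end{equation}
The second estimate follows from \eqref{maximal} and the inclusion $\ell^p\subset\ell^q$.

If $q<p$, take $\eps<\eps'<(\alpha+1)/p$. Summing a geometric series gives
$$
\calA f(b)^p\lesssim\sup_{I:\,b\in Q_I}(|I|/y_b)^{\eps'p}\langle f\rangle^p_{Q_I,\gamma}.
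$$
Bound the supremum by the sum, and note that $\int_{Q_I}(|I|/y)^{\eps'p}dA_\alpha\lesssim A_\alpha(Q_I)$. Then \eqref{maximal} gives $\|\calA f\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}$, and H\"older's inequality gives the second estimate. The last assertion follows from Theorem \ref{main}.
\end{proof}

For $q\le p$, the two estimates in \eqref{sp} together imply the upper bound in \eqref{maineq}. So the power $(q-1)_+$ is optimal there.

The next corollary extends \cite[Theorems 4.4 and 4.5]{HLSW} to all $n$ and identifies their exact range. The constants in (ii) and (iii) may depend on $T$.

\begin{cor}\label{range}
Let $0<p\le q<\infty$ and $0<\gamma<p$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T:A^p_\alpha\to L^q(\mu)$ is bounded.
\item[(ii)] $\|Tf\|_q^q\lesssim\sum_IA_\alpha(Q_I)^{q/p}\langle f\rangle_{Q_I,\gamma}^q$ for all $f\in A^p_\alpha$.
\end{enumerate}
If $q<2p$ and $N\in(0,q)$ is any real number, they are also equivalent to
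\begin{enumerate}
\item[(iii)] $\|Tf\|_q^q\lesssim\sum_IA_\alpha(Q_I)^{q/p}\langle|f|^N\rangle_{Q_I}\langle|f|^{q-N}\rangle_{Q_I}$ for all $f\in A^p_\alpha$.
\end{enumerate}
If $q\ge2p$, or if $N\in\{0,q\}$, the sum in {\rm(iii)} is infinite for every $f\ne0$, and so it does not characterize boundedness.
\end{cor}

\begin{proof}
By \eqref{sp} and \eqref{mI}, (i) implies (ii) for every $\gamma\in(0,p)$. The converse follows from \eqref{maximal}. Taking $\gamma\le\min(N,q-N)$ and using Jensen's inequality, we see that (i) implies (iii).

Assume (iii), and let $b_I$ be the center of $Q_I^{\up}$. For $S>\beta$ we claim that
$$
\langle|\kappa_a|^S\rangle_{Q_I}\lesssim|\kappa_a(b_I)|^\beta .
$$
If $|\rho(b_I,a)|\ge2|I|$, then $|\kappa_a|\le2|\kappa_a(b_I)|\le4$ on $Q_I$, and the claim follows. Otherwise $|\rho(b_I,a)|\simeq|I|$, and it follows from $\int|\kappa_a|^SdA_\alpha\lesssim y_a^\beta$. Now test (iii) on $f_{a,s}$, with $s\min(N,q-N)>\beta$. By (F2) and $q<2p$,
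$$
g_s(a)^q\lesssim\sum_Iw_{2\beta-\beta q/p,\,\beta q/p}(a,b_I)\lesssim1 .
$$
Theorem \ref{main} gives (i).

For the last assertion, fix a dyadic interval and sum over its ancestors $I$. If $f\neq0$, the terms are at least $c_fA_\alpha(Q_I)^{q/p-2}$ when $0<N<q$, and at least $c_fA_\alpha(Q_I)^{q/p-1}$ when $N\in\{0,q\}$. In the cases listed, the series diverges.
\end{proof}

In particular, the case $q=1$ of \cite[Theorem 4.4]{HLSW}, where $N=1$ is the only integer available, has to be read with some $N\in(0,1)$ instead.

\subsection{Compactness}
The tails of $\Lambda_T$ detect compactness, as in \cite[Theorem 4.6]{HLSW} for one operator and $p=q$.

\begin{thm}
Let $0<p\le q<\infty$, let $T$ be bounded, and let $E_k$ be the closed ball of radius $k$ about $o$. Then $T$ is compact if and only if
$$
\lim_{k\to\infty}\ \sup_{\|f\|_{p,\alpha}\le1}\ \sum_{I:\,Q_I^{\up}\cap E_k=\emptyset}\m(I)\,\langle f\rangle_{Q_I,\gamma}^q=0 .
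$$
\end{thm}

\begin{proof}
By \eqref{maximal}, and by testing on $f_{b_I,s}$, the supremum is comparable to the supremum of $\m(I)A_\alpha(Q_I)^{-q/p}$ over the same intervals. The measures $\mathbf 1_{Q_I}(y/|I|)^\vartheta d\lambda$ in \eqref{mI} have bounded mass. Their mass on a fixed compact set tends to $0$ as $Q_I^{\up}$ moves away from $o$. So the condition holds if $g_s\to0$. Conversely, it forces $\int_{Q_I^{\up}}g_s^q\,d\lambda\to0$, and then $g_s\to0$ by \eqref{meang}. Now apply Theorem \ref{compact}.
\end{proof}

\subsection{New weighted estimates}
Weights on the target space, such as those in \cite[Section 4.3]{HLSW}, are already covered by Theorem \ref{main}, since $\mu$ is arbitrary. We now put a matrix weight on the domain.

\begin{defn}
Let $p\ge1$, and let $V:\R^2_+\to GL_L(\C)$ be measurable, with $\|V\|^p$ integrable against $A_\alpha$ on every $Q_I$. We write $V\in\mathbf B_p$ if there is a constant $[V]$ such that
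\begin{equation}\label{Bp}
\int_{Q_I}|Vh_I|^p\,dA_\alpha\le[V]\int_{Q_I}|Vh|^p\,dA_\alpha
\end{equation}
for all intervals $I$ and all bounded measurable $h:Q_I\to\C^L$. Here $h_I$ is the $A_\alpha$-mean of $h$. The space $A^p_V$ consists of the holomorphic $f:\R^2_+\to\C^L$ with $\|f\|_V^p:=\int|Vf|^pdA_\alpha<\infty$.
\end{defn}

For $L=1$ and $p>1$ this is the B\'ekoll\'e--Bonami condition on $|V|^p$. For $p=2$ it is the half-plane form of the condition of Aleman and Constantin \cite{AC} on $V^*V$.

\begin{thm}\label{matrix}
Let $1\le p\le q<\infty$, $s>\beta$ and $V\in\mathbf B_p$. Let $T:A^p_V\to L^q(\mu;\C^{L'})$ be given by \eqref{T}, where the $u_l$ are now $L'\times L$ matrix functions. Put
$$
M:=\sup_{b\in\R^2_+,\ \xi\in\C^L\setminus\{0\}}\frac{\|T(\kappa_b^s\xi)\|_q}{\|\kappa_b^s\xi\|_V}.
$$
Then $M\le\|T\|\le Cn^{1-1/p}M$, where $C$ depends only on $p,q,\alpha,s$ and $[V]$.
\end{thm}

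\begin{proof}
Write $d\nu_\xi=|V\xi|^pdA_\alpha$. Testing \eqref{Bp} on $\xi\mathbf 1_E$, with $E\subset Q_I$, gives
\begin{equation}\label{doub}
\nu_\xi(Q_I)\le[V]\big(A_\alpha(Q_I)/A_\alpha(E)\big)^p\nu_\xi(E).
\end{equation}
Take $E=Q_I^{\up}$ and iterate over the dyadic subintervals of $I$. We get
$$
\nu_\xi(Q_I\cap\{y<2^{-k}|I|\})\le(1-c)^k\nu_\xi(Q_I),
$$
with $c=c(p,\alpha,[V])>0$. So there is $\eps\in(0,1)$ with $\int_{Q_I}(|I|/y)^{\eps p}d\nu_\xi\lesssim\nu_\xi(Q_I)$. We use $w=w_{s,-\eps}$ from now on.

For $k\ge1$, let $I_k$ be the interval of length $2^ky_a$ centered at ${\rm Re}\,a$. By \eqref{doub}, $\nu_\xi(Q_{I_k})\lesssim2^{k\beta p}\nu_\xi(\Delta_a)$. Summing over $Q_{I_1}$ and the sets $Q_{I_{k+1}}\setminus Q_{I_k}$, we obtain
\begin{equation}\label{W}
\int w(a,b)^p\,d\nu_\xi(b)\lesssim\sum_k2^{-k(s-\beta)p}\nu_\xi(\Delta_a)\lesssim\nu_\xi(\Delta_a).
\end{equation}
In particular $\|\kappa_b^s\xi\|_V^p\lesssim\nu_\xi(\Delta_b)<\infty$, which gives $M\le\|T\|$. Moreover, by Fubini's theorem and \eqref{W},
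\begin{equation}\label{W2}
\int w(a,b)^p\,\|\kappa_b^s\xi\|_V^p\,d\lambda(b)\lesssim\nu_\xi(\Delta_a).
\end{equation}

Let $f\in A^p_V$. Test \eqref{Bp} on $I_1$ with $h=y^{-\alpha}f\mathbf 1_{\Delta_a}$. The mean value property gives
\begin{equation}\label{W3}
\nu_{f(a)}(\Delta_a)\lesssim\int_{\Delta_a}|Vf|^p\,dA_\alpha .
\end{equation}
By \eqref{W} and \eqref{W3}, $w(a,o)^p\nu_{f(a)}(\Delta_o)\lesssim\|f\|_V^p$. Since $\xi\mapsto\nu_\xi(\Delta_o)^{1/p}$ is a norm on $\C^L$, it follows that $f^*<\infty$.

Apply Proposition \ref{pointwise}, with $t=p$, to the functionals $f\mapsto\langle Tf(x),\eta\rangle$, $|\eta|=1$. Replace the supremum over $a$ by an integral, using \eqref{mean}. This yields
$$
|Tf(x)|^p\lesssim n^{p-1}\iint w(a,b)^p\,|T(\kappa_b^sf(a))(x)|^p\,d\lambda(b)\,d\lambda(a).
$$
Minkowski's inequality, \eqref{W2} and \eqref{W3} now give
$$
\|Tf\|_q^p\lesssim n^{p-1}M^p\int\nu_{f(a)}(\Delta_a)\,d\lambda(a)\lesssim n^{p-1}M^p\|f\|_V^p .\qedhere
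$$
\end{proof}

\section{Unit ball analog}

Let $\Omega=\B$ be the unit ball of $\C^d$, with volume measure $dv$. Put $o=0$, $\rho(z,a)=1-\langle z,a\rangle$, $d\lambda=\rho^{-d-1}dv$ and $\beta=\alpha+d+1$. Define $dA_\alpha=\rho^\beta d\lambda$, $\kappa_a$ and $f_{a,s}=\rho(a)^{-\beta/p}\kappa_a^s$ as before.

\begin{thm}\label{ball}
Theorems \ref{main} and \ref{compact} and Proposition \ref{sharp} hold for $A^p_\alpha(\B)$. In particular, the optimal powers of $n$ do not depend on $d$.
\end{thm}

\begin{proof}
Section 3 uses only (F1)--(F5) and Lemmas \ref{calderon} and \ref{major}. Fact (F1) follows from the triangle inequality for $|\rho|^{1/2}$ \cite[Proposition 5.1.2]{Ru} and from the identity $w_{1,1}(a,b)=1-|\Phi_a(b)|^2$, where $\Phi_a$ is the involution exchanging $0$ and $a$. Facts (F2) and (F5) are \cite[Theorems 1.12 and 2.2]{Zhu}. For (F3), use a lattice in the Bergman metric \cite[Chapter 2]{Zhu}.

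For (F4), let $\mathcal R$ be the radial derivative and put
$$
D_{s,m}=\prod_{k=0}^{m-1}\Big(1+\frac{\mathcal R}{s+k}\Big).
$$
Since $\mathcal R\rho(\cdot,a)^{-s}=s(\rho(\cdot,a)^{-s-1}-\rho(\cdot,a)^{-s})$ and $|\rho|\le2$, this operator has the required action on kernels and satisfies \eqref{leibniz}. Estimate \eqref{mean} follows from Cauchy's estimates on Euclidean balls of radius comparable to $\rho(a)$. In Lemma \ref{calderon}, the equality $D_{s,m}G=D_{s,m}h$ gives $G=h$ at once, because $D_{s,m}$ multiplies each homogeneous polynomial by a positive number. The proof of Lemma \ref{major} is unchanged.
\end{proof}

Theorem \ref{sparse} also holds on $\B$, for $s>\frac\beta p+\frac dr$. One replaces $Q_I$ by the dyadic tents $\widehat{K_c}$ of \cite{RTW}, and $|I|$ by $\rho(c)$. Indeed, these tents have the properties used in the proof. They form finitely many sparse trees, with sizes decreasing geometrically. They satisfy $\int_{\widehat{K_c}}\rho^\vartheta d\lambda\simeq\rho(c)^\vartheta$ for $\vartheta>d$. Finally, every Carleson tent lies in one of them of comparable volume \cite[Lemma 3]{RTW}.

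The case $d=1$ has a consequence for the Hardy space. For $n=2$ it is due to Choe, Choi, Koo and Park \cite{CCKP}.

\begin{cor}
Let $Tf=\sum_{l=1}^nc_l\,f\circ\varphi_l$, where $c_l\in\C$ and the $\varphi_l$ are holomorphic self-maps of the unit disk. Let $k_a(z)=(1-|a|^2)^{1/2}/(1-\bar az)$. Then $T$ is compact on $H^2$ if and only if $\|Tk_a\|_{H^2}\to0$ as $|a|\to1$.
\end{cor}

\begin{proof}
The map $f\mapsto(f(0),f')$ is an isomorphism of $H^2$ onto $\C\oplus A^2_1$. We have $(Tf)'=\widetilde Tf'$, where $\widetilde T=\sum_lW_{c_l\varphi_l',\varphi_l}$. So $\widetilde T$ is bounded on $A^2_1$, and it is compact exactly when $T$ is. For $p=2$ and $\beta=3$ we have $k_a'=\bar af_{a,2}$, and $s=2>\beta/p$. Since $Tk_a(0)\to0$, the result follows from Theorem \ref{ball}.
\end{proof}

\section{Further remarks}

\begin{enumerate}
\item[$(a)$] Our proofs use only that $\ell$ is continuous for locally uniform convergence, and that the form $(h,f)\mapsto\ell(hf)$ has rank at most $n$. By Leibniz's rule, Theorems \ref{main}, \ref{compact} and \ref{sparse} therefore hold for $Tf=\sum_lu_l\cdot f^{(m_l)}\circ\varphi_l$, with $n=\sum_l(m_l+1)$.

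\smallskip

\item[$(b)$] We have not treated the strictly pseudoconvex domains of \cite{HH}. The difficulty is to find substitutes for Lemma \ref{calderon} and for the powers $\kappa_a^{s/2}$.

\smallskip

\item[$(c)$] The power of $n$ in Theorem \ref{matrix} is optimal, by Proposition \ref{sharp}. We have not determined the optimal dependence on $[V]$.
\end{enumerate}

\end{document}
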